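\documentclass[12pt]{amsart}

\usepackage{mathtools,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=\textnormal{(\alph*)}}
\usepackage[colorlinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ontheproofs}[thm]{On the proofs}
\newtheorem{thing}[thm]{}
\newtheorem*{results}{Summary of main results}
\newtheorem*{ai}{Statement of AI use}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{thm}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
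\newcommand{\ceq}{\coloneqq}
\renewcommand{\phi}{\varphi}

\title[Torsion motives of Enriques surfaces of Lieberman type]{An elementary approach to the torsion motives of Enriques surfaces of Lieberman type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huryn and Newman gave criteria for the torsion motives of certain Enriques surfaces to be isomorphic, non-isomorphic, or decomposable. We give short proofs of all three criteria, using linear equivalence on curves of genus one and Hensel's lemma.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\noindent
With rational coefficients, all Enriques surfaces have the same Chow motive. Integrally, there is an additional summand which can tell them apart. Let $S$ be an Enriques surface over an algebraically closed field of exponential characteristic $p\neq2$. By Gorchinskiy--Orlov (\cite[Proposition 2.3]{GO}) and Sato--Yamazaki (\cite[Proposition 3.4]{SY}), its motive with $\Z[1/p]$-coefficients has the form
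\[
\fh(S)=\mathbf1\oplus\mathbf1(-1)^{10}\oplus\mathbf1(-2)\oplus\ft(S),
\]
where the identity of $\ft(S)$ is killed by a positive integer.

Huryn and Newman (\cite{HN}) studied $\ft(S)$ for the Enriques surfaces that Lieberman's construction attaches to a pair of elliptic curves. Their first main theorem says that $\ft(S)$ is unchanged by isogenies of odd degree and can decompose in the presence of complex multiplication. Their second distinguishes two such motives by the reduction types of the curves. The proof of the first passes through the injectivity of a cycle-class map on torsion in $\CH^2$, a result of Merkurjev--Suslin type. The proof of the second uses unramified cohomology in degree $3$ and a monodromy computation of the Brauer class of $S$.

\begin{results}
We reprove both theorems (\cite[Theorems 1.2 and 1.8]{HN}) in full, without any of these tools; the statements are recalled in \S\ref{sec:results}. The proofs come from two observations.
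\begin{enumerate}
\item
Up to exterior products of cycles, the correspondence induced by an isogeny depends only on that isogeny modulo $32$. The first theorem is then a matter of finding units and idempotents modulo $32$.
\item
The K3 cover of $S$ is obtained by extracting the square root of any one of three explicit quadratic polynomials. The second theorem follows by comparing their values in a Henselian field.
\end{enumerate}
\end{results}

\noindent
Let us indicate what is taken from earlier work. First, we keep three ideas of \cite{HN}, which contains the only previous proofs known to us: isogenies induce rational maps between the surfaces; exterior products give a square-zero ideal of $\End(\ft(S))$; and a half-fiber reduces the second theorem to the nonexistence of a correspondence between $S$ and an elliptic curve. We prove what we need of each, and no result of \cite{HN} is used. We do not recover the further computations of Brauer pullbacks and $\Hom$-groups made there.

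Second, Benoist and Ottem (\cite{BO}) obstructed such correspondences by letting a double cover of the curve become ramified while $S$ has good reduction. Case~1 in the proof of Proposition~\ref{prop:no-corr} is a valuative form of their argument. Colliot-Th\'el\`ene (\cite{CT}) recast that argument in unramified cohomology using a method of Gabber, and this is the route followed by Diaz (\cite{Diaz}) and in \cite{HN}. Our point is that double covers still suffice when $S$ itself degenerates. Equations similar to those of \S\ref{sec:cover} were used by Harari--Skorobogatov (\cite{HS}), and valuations were applied to the equations of an Enriques surface by Lafon (\cite{Lafon}), in both cases to study rational points.

Third, studying a correspondence through its generic fiber is the method of Bloch--Srinivas (\cite{BS}), and the quotient category in \S\ref{sec:tate} is a variant of Kahn's category of normalized birational motives (\cite{Kahn}). The use of Abel's theorem along a genus-one fibration goes back to Bloch--Kas--Lieberman (\cite{BKL}). The exponent $16$ in Lemma~\ref{lem:16} was obtained, for zero-cycles in characteristic not $2$ or $3$, by Jaklitsch (\cite[Theorem 2.12]{Jak}) from a theorem of Gazaki (\cite{Gaz}); we include a direct proof.

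\begin{ai}
This paper was written by an AI language model.
\end{ai}

\begin{notation}
The following conventions are in force throughout.
\begin{itemize}
\item
The field $k$ is algebraically closed of exponential characteristic $p\neq2$. Chow motives are contravariant and have coefficients in $\Lambda\ceq\Z[1/p]$. Any decomposition of $\fh(S)$ as above may be used to define $\ft(S)$.
\item
Cohomology is \'etale. For a field $K$ of characteristic not $2$, we identify $H^1(K,\mu_2)$ with $K^\times/2\ceq K^\times/K^{\times2}$. For a smooth projective variety $V$ over $k$, the group $H^1(V,\mu_2)=\Pic(V)[2]$ embeds in $k(V)^\times/2$, a divisor $D$ going to a function with divisor $2D$.
\item
Valuations are written additively and may have any rank. A bar denotes reduction to the residue field.
\end{itemize}
\end{notation}

\section{Statements of main results}
\label{sec:results}

\begin{thing}
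\label{thing:lieberman}
Take elliptic curves $E$ and $F$ over $k$, with points $P\in E$ and $Q\in F$ of order $2$. The involutions
\[
\iota(a,b)\ceq(-a,-b)
\quad\text{and}\quad
\sigma(a,b)\ceq(a+P,-b+Q)
\]
generate a group $G$ of order $4$. It acts on $E\times F$ and on the blowup $Y$ of $E\times F$ at its sixteen $2$-torsion points. The quotient $X\ceq Y/\iota$ is a Kummer surface on which $\sigma$ acts freely, and
\[
S(E,P,F,Q)\ceq X/\sigma=Y/G
\]
is an Enriques surface, said to be \emph{of Lieberman type}. Since $\iota\sigma(a,b)=(-a+P,b+Q)$, exchanging $(E,P)$ with $(F,Q)$ gives an isomorphic surface.
\end{thing}

\begin{thm}[{\cite[Theorem 1.2]{HN}}]
\label{thm:1}
Let $k$ be an algebraically closed field of characteristic not $2$.
\begin{enumerate}
\item\label{item:iso}
If there are isogenies $E\to E'$ and $F\to F'$ of odd degree with $P\mapsto P'$ and $Q\mapsto Q'$, then $\ft(S(E,P,F,Q))\cong\ft(S(E',P',F',Q'))$.
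\item\label{item:dec}
Suppose that $\End(E)\cong\cO_L$, where $L$ is an imaginary quadratic field in which $2$ splits. Then $E$ has a point $P$ of order $2$ such that $\ft(S(E,P,F,Q))$ is decomposable for every $(F,Q)$.
\end{enumerate}
\end{thm}

\begin{thing}
For $\lambda\in k\smallsetminus\{0,1\}$, let $E_\lambda$ be the curve $y^2=x(x-1)(x-\lambda)$, and let $P_\lambda\ceq(0,0)$. Rescaling the coordinates gives $(E_\lambda,P_\lambda)\cong(E_{1/\lambda},P_{1/\lambda})$. Put
\[
S_{\lambda,\mu}\ceq S(E_\lambda,P_\lambda,E_\mu,P_\mu)
\quad\text{and}\quad
\lambda^*\ceq(\sqrt\lambda+1)^2/(\sqrt\lambda-1)^2.
\]
The other choice of $\sqrt\lambda$ replaces $\lambda^*$ by its inverse.
\end{thing}

\begin{defn}
\label{defn:suitable}
A triple $(\lambda,\mu,\nu)$ of elements of $k\smallsetminus\{0,1\}$ is \emph{suitable} if some subfield of $k$ containing them has a valuation $v$, of residue characteristic not $2$, satisfying one of the conditions below. Here $(\lambda_1,\lambda_2,\lambda_3)$ is allowed to be any permutation of $(\lambda,\mu,\nu)$.
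\begin{enumerate}
\item\label{item:sA}
$v(\nu)\neq0$, and $\lambda,\lambda-1,\mu,\mu-1$ are units.
\item\label{item:sB}
$v(\lambda_2)\neq0$, $v(\lambda_3)\neq0$, and $\lambda_1-1$ is a unit.
\item\label{item:sC}
$v(\lambda_3)\neq0$, the elements $\lambda_1,\lambda_1-1,\lambda_2,\lambda_2-1$ are units, and no isogeny $\phi\colon E_{\bar\lambda_1}\to E_{\bar\lambda_2}$ over an algebraic closure of the residue field satisfies both $\phi(P_{\bar\lambda_1})=O$ and $P_{\bar\lambda_2}\in\phi(E_{\bar\lambda_1}[2])$.
\end{enumerate}
\end{defn}

\begin{thm}[{\cite[Theorem 1.8]{HN}}]
\label{thm:2}
Let $k$ be an algebraically closed field of characteristic not $2$, and let $\lambda,\mu,\lambda',\mu'\in k\smallsetminus\{0,1\}$. If any of the triples $(\lambda,\mu,\lambda'^*)$, $(\lambda,\mu,\mu'^*)$, $(\lambda',\mu',\lambda^*)$, $(\lambda',\mu',\mu^*)$ is suitable, then $\ft(S_{\lambda,\mu})\ncong\ft(S_{\lambda',\mu'})$.
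\end{thm}

\begin{rmk}
In \cite[Definition 1.7]{HN}, the valuation is required to be discrete, which we do not need. Also, the unit condition in \ref{item:sC} is printed there with $\lambda,\mu$ in place of $\lambda_1,\lambda_2$, which would make \ref{item:sC} a special case of \ref{item:sA}. We have taken the wider reading used in the proof of \cite[Corollary 3.4]{HN}, so Theorem~\ref{thm:2} covers both.
\end{rmk}

\begin{ontheproofs}
Both proofs are completed in \S\ref{sec:motives}. For Theorem~\ref{thm:1}, we discard the morphisms that factor through Tate motives; isomorphisms and idempotents can be lifted back afterwards (Lemma~\ref{lem:tate}). A correspondence is then determined by its generic fiber. The generic fibers of the graphs coming from isogenies $E\to E'$ are rational points of a single curve of genus one, and its group law provides all the relations we need (Proposition~\ref{prop:32}).

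For Theorem~\ref{thm:2}, we must show that no correspondence takes the K3 cover of $S_{\lambda,\mu}$ to the cover of $E_\nu$ given by $\sqrt x$. Lemma~\ref{lem:cover} gives equations for the K3 cover, and Lemma~\ref{lem:local} reads off from them three restrictions on its values at zero-cycles over a Henselian field. When $(\lambda,\mu,\nu)$ is suitable, $x$ violates one of the three (Proposition~\ref{prop:no-corr}).
\end{ontheproofs}

\section{The K3 cover of an Enriques surface of Lieberman type}
\label{sec:cover}

\noindent
In this section, $S\ceq S_{\lambda,\mu}$. As for any Enriques surface over $k$, the group $H^1(S,\mu_2)$ has a single nonzero element $\alpha$, the class of the K3 cover $X\to S$.

\begin{thing}
\label{thing:isogeny}
We first recall the formulas for a $2$-isogeny (\cite[Ch.\ III, Example 4.5]{Sil}). Put
\[
q_\lambda(s)\ceq(s+1+\lambda)^2-4\lambda=s^2+2(1+\lambda)s+(1-\lambda)^2.
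\]
The functions $u\ceq y/x$ and $d\ceq x-\lambda/x$ on $E_\lambda$ satisfy $u^2+1+\lambda=x+\lambda/x$, so $d^2=q_\lambda(u^2)$. Negation acts on them by $(u,d)\mapsto(-u,d)$. Translation by $P_\lambda$ is given by $(x,y)\mapsto(\lambda/x,-\lambda y/x^2)$, so it acts by $(u,d)\mapsto(-u,-d)$. The quotient by this translation is the isogeny
\[
\rho\colon E_\lambda\to C_\lambda\ceq\{r^2=s\,q_\lambda(s)\},
\qquad
(s,r)=(u^2,ud),
\]
which sends $(1,0)$ to $T_\lambda\ceq(0,0)$. As a double cover, $\rho$ is obtained by adjoining $\sqrt s$, so its class is $\gamma_\lambda\ceq[T_\lambda]-[O]\in H^1(C_\lambda,\mu_2)$.

Similarly, let $\delta_\nu\ceq[P_\nu]-[O]\in H^1(E_\nu,\mu_2)$; its image in $k(E_\nu)^\times/2$ is $x$. The roots of $q_\lambda$ are $-(\sqrt\lambda\pm1)^2$, so a rescaling of coordinates identifies $(C_\lambda,T_\lambda,\gamma_\lambda)$ with $(E_{\lambda^*},P_{\lambda^*},\delta_{\lambda^*})$.
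\end{thing}

\begin{lem}
\label{lem:cover}
The class $\alpha$ has the following properties.
\begin{enumerate}
\item\label{item:three}
There are a dense open $U\subseteq S$ and regular functions $s,t$ on $U$ such that each of
\[
q_\lambda(s),\qquad q_\mu(t),\qquad st
\]
is a unit on $U$ whose Kummer class in $H^1(U,\mu_2)$ is $\alpha|_U$.
\item\label{item:half}
There is a morphism $j\colon E_{\lambda^*}\to S$ with $j^*\alpha=\delta_{\lambda^*}$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{item:three}.
Let $u,d$ and $u',d'$ be the functions of \eqref{thing:isogeny} on $E_\lambda$ and $E_\mu$. Then $\iota$ and $\sigma$ send $(u,d,u',d')$ to $(-u,d,-u',d')$ and $(-u,-d,u',-d')$, respectively. Hence $s\ceq u^2$ and $t\ceq u'^2$ lie in $k(S)$, while $d$, $d'$, and $uu'$ lie in $k(X)$ and change sign under $\sigma$. Each of these three therefore generates $k(X)$ over $k(S)$, and their squares are $q_\lambda(s)$, $q_\mu(t)$, and $st$. Take for $U$ the locus where $s,t,q_\lambda(s),q_\mu(t)$ are all regular and invertible.

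\ref{item:half}.
Choose $b\in E_\mu(k)$ with $2b=P_\mu$. Then $a\mapsto(a,b)$ avoids the $2$-torsion points and defines a morphism $E_\lambda\to X$. Since $\sigma(a,b)=(a+P_\lambda,b)$, this is a map of double covers lying over a morphism $j\colon C_\lambda\to S$. Thus $j^*\alpha=\gamma_\lambda$, and we identify $C_\lambda$ with $E_{\lambda^*}$.
\end{proof}

\section{Nonexistence of some correspondences}
\label{sec:nonexistence}

\noindent
We keep the notation of \S\ref{sec:cover} and study the values of $\alpha$ at zero-cycles.

\begin{thing}
\label{thing:eval}
Let $V$ be a smooth $k$-variety, let $\xi\in H^1(V,\mu_2)$, and let $K/k$ be a field extension. For a zero-cycle $z=\sum n_iz_i$ on $V_K$, put
\[
\xi(z)\ceq\prod_iN_{K(z_i)/K}(\xi|_{z_i})^{n_i}\in K^\times/2.
\]
This is compatible with extension of $K$. If $V$ is a projective curve, then $\xi(z)$ depends only on the linear equivalence class of $z$. Indeed, given $g\in K(V)^\times$, represent $\xi$ by a function $f$ whose divisor $2D$ is disjoint from $\operatorname{div}(g)$; Weil reciprocity gives $f(\operatorname{div}(g))=g(D)^2$.

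We will use the following basic facts about valuations (see \cite{EP}). A valuation extends to any larger field. Henselization changes neither the value group nor the residue field. A finite extension of a Henselian field is Henselian, and its norm map takes units to units. In a Henselian field of residue characteristic not $2$, a unit which reduces to $1$ is a square.
\end{thing}

\begin{lem}
\label{lem:local}
Let $(K,w)$ be a Henselian valued field containing $k$, of residue characteristic not $2$, with $w(\lambda-1)=w(\mu-1)=0$. Let $z$ be a zero-cycle on $U_K$.
\begin{enumerate}
\item\label{item:lA}
$\alpha(z)$ is represented by a unit.
\item\label{item:lB}
If $w(\lambda)>0$ and $w(\mu)>0$, then $\alpha(z)=1$.
\item\label{item:lC}
If $w(\lambda)>0$, then $\alpha(z)=\gamma_\mu(R)$ for some $R\in C_\mu(K)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $z$ is a $K$-point, and write $s,t\in K^\times$ for the values at $z$ of the functions of Lemma~\ref{lem:cover}. Then $\alpha(z)$ is represented by each of $q_\lambda(s)$, $q_\mu(t)$, and $st$.

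The polynomial $q_\lambda$ is monic, has integral coefficients, and has a unit as constant term. So if $w(s)\neq0$, then $w(q_\lambda(s))$ is $0$ or $2w(s)$, and $q_\lambda(s)$ is a unit times a square. The same applies to $q_\mu(t)$ if $w(t)\neq0$. In the remaining case, $st$ is a unit. This proves \ref{item:lA}.

Assertions \ref{item:lB} and \ref{item:lC} hold if $\alpha(z)=1$ (take $R=O$), so assume that $\alpha(z)\neq1$ and $w(\lambda)>0$. Since $(s+1+\lambda)^2-4\lambda$ is not a square, we must have $w(s+1+\lambda)>0$. Thus $\bar s=-1$, and $s$ is a square because $\sqrt{-1}\in k$. It follows that $\alpha(z)$ is represented by both $t$ and $q_\mu(t)$. Hence $R\ceq(t,\sqrt{t\,q_\mu(t)})$ is a $K$-point of $C_\mu$ with $\gamma_\mu(R)=\alpha(z)$, proving \ref{item:lC}. If also $w(\mu)>0$, then $t$ is a square by symmetry, contradicting $\alpha(z)\neq1$. This proves \ref{item:lB}.

For a general $z=\sum n_iz_i$, apply the above over each field $K(z_i)$ and take norms. This gives \ref{item:lA} and \ref{item:lB}. In \ref{item:lC}, pushing the resulting points forward to $(C_\mu)_K$ gives a divisor $D$ with $\alpha(z)=\gamma_\mu(D)$. By Riemann--Roch, $D\sim[R]+m[O]$ for some $R\in C_\mu(K)$ and $m\in\Z$, and then $\gamma_\mu(D)=\gamma_\mu(R)$ by \eqref{thing:eval}.
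\end{proof}

\begin{prop}
\label{prop:no-corr}
If $(\lambda,\mu,\nu)$ is suitable, then no $Z\in\CH^2(S_{\lambda,\mu}\times E_\nu)$ satisfies $Z_*\alpha=\delta_\nu$.
\end{prop}

\begin{proof}
Extend $v$ to $k$, and let $\kappa$ be its residue field, which is algebraically closed. Condition \ref{defn:suitable}\ref{item:sC} is unaffected, because elliptic curves acquire no new homomorphisms under an extension of algebraically closed fields. After inverting those of $\lambda,\mu,\nu$ that have negative valuation, we have
\[
v(\lambda-1)=v(\mu-1)=v(\nu-1)=0.
\]

Suppose that $Z$ exists. By Chow's moving lemma (\cite[\S11.4]{Ful}), we may assume that no component of $Z$ lies in $(S\smallsetminus U)\times E_\nu$. The generic fiber of $Z$ over $E_\nu$ is then a zero-cycle $z$ on $U_{k(E_\nu)}$. Pushforward on $H^1(-,\mu_2)$ along a finite map of smooth curves is the norm, so $Z_*\alpha$ restricts to $\alpha(z)$ at the generic point. Consequently,
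\begin{equation}
\label{eq:x}
\alpha(z_K)=x\quad\text{in $K^\times/2$, for every field $K\supseteq k(E_\nu)$.}
\end{equation}

\emph{Case 1: $v(\nu)>0$.}
Extend $v$ to $k(x)$ by $w(\sum c_ix^i)\ceq\min_i(v(c_i),i)$, with values in the lexicographically ordered group $v(k^\times)\times\Z$, and let $K$ be the Henselization. Both $x$ and $\nu/x$ have positive valuation, so
\[
x(x-1)(x-\nu)=-x^2(1-x)(1-\nu/x)
\]
is a square in $K$. Thus $k(E_\nu)$ embeds in $K$ over $k(x)$. But $w(x)=(0,1)$ is not divisible by $2$, so \eqref{eq:x} contradicts Lemma~\ref{lem:local}\ref{item:lA}.

\emph{Case 2: $v(\nu)=0$.}
Now $E_{\bar\nu}$ is an elliptic curve. Extend the Gauss valuation $w(\sum c_ix^i)\ceq\min_iv(c_i)$ from $k(x)$ to $k(E_\nu)$, and let $K$ be the Henselization. Its residue field contains $\bar y$ and has degree at most $2$ over $\kappa(\bar x)$, so it equals $\kappa(E_{\bar\nu})$. Since $\delta_{\bar\nu}\neq0$, the unit $x$ is not a square in $K$. By \eqref{eq:x} and Lemma~\ref{lem:local}\ref{item:lB}, $v(\lambda)$ and $v(\mu)$ are not both positive. The triple must therefore be suitable by way of \ref{defn:suitable}\ref{item:sC}. Exchanging $\lambda$ and $\mu$ if necessary, we have $v(\lambda)>0$, $v(\mu)=0$, and $\{\lambda_1,\lambda_2\}=\{\mu,\nu\}$.

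By Lemma~\ref{lem:local}\ref{item:lC}, $x=\gamma_\mu(R)$ for some $R\in C_\mu(K)$. As $2\mu(\mu-1)$ is a unit, the formulas of \eqref{thing:isogeny} define an \'etale isogeny $E_\mu\to C_\mu$ of elliptic curves over the valuation ring $\cO_K$. The point $R$ extends over $\cO_K$ by properness, and the equality $x=\gamma_\mu(R)$ holds in the subgroup $H^1(\cO_K,\mu_2)=\cO_K^\times/2$ of $K^\times/2$. Reducing it gives $\bar x=\gamma_{\bar\mu}(\bar R)$. In other words, $\bar R\in C_{\bar\mu}(\kappa(E_{\bar\nu}))$ is a morphism $h\colon E_{\bar\nu}\to C_{\bar\mu}$ with $h^*\gamma_{\bar\mu}=\delta_{\bar\nu}$. So the homomorphism
\[
\phi\colon E_{\bar\mu}\xrightarrow{\ \rho\ }C_{\bar\mu}=\Pic^0(C_{\bar\mu})\xrightarrow{\ h^*\ }\Pic^0(E_{\bar\nu})=E_{\bar\nu}
\]
kills $P_{\bar\mu}$ and sends $(1,0)$ to $P_{\bar\nu}$; in particular, it is an isogeny. On $2$-torsion, the dual isogeny $\hat\phi$ is adjoint to $\phi$ for the Weil pairings, under which each subgroup of order $2$ is its own orthogonal complement. Hence $\hat\phi$ kills $P_{\bar\nu}$ and maps $E_{\bar\nu}[2]$ onto $\{O,P_{\bar\mu}\}$. One of $\phi$ and $\hat\phi$ contradicts \ref{defn:suitable}\ref{item:sC}.
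\end{proof}

\section{Torsion motives modulo Tate motives}
\label{sec:tate}

\noindent
In this section, $S$ and $S'$ are arbitrary Enriques surfaces over $k$.

\begin{thing}
\label{thing:congruence}
For morphisms $f,g\colon M\to M'$ of Chow motives, write $f\equiv g$ if $f-g$ factors through a finite direct sum of Tate motives $\mathbf1(i)$. This relation respects sums and composition. In
\[
\Hom(\fh(S'),\fh(S))=\CH^2(S\times S')_\Lambda,
\]
the classes congruent to $0$ are the linear combinations of exterior products of cycles, so the relation also respects transposition. Tate motives have no odd cohomology, so congruent morphisms agree on $H^1(-,\mu_2)$.
\end{thing}

\begin{lem}
\label{lem:tate}
The relation $\equiv$ has the following properties.
\begin{enumerate}
\item\label{item:tGEN}
If $\Gamma\in\CH^2(S\times S')_\Lambda$ restricts to $0$ in $\CH_0(S'_{k(S)})_\Lambda$, then $\Gamma\equiv0$.
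\item\label{item:tISO}
If $f\colon\fh(S)\to\fh(S')$ and $g\colon\fh(S')\to\fh(S)$ satisfy $gf\equiv\id$ and $fg\equiv\id$, then $\ft(S)\cong\ft(S')$.
\item\label{item:tDEC}
If $e\in\End(\fh(S))$ satisfies $e^2\equiv e$, $e\not\equiv0$, and $e\not\equiv\id$, then $\ft(S)$ is decomposable.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{item:tGEN}.
By the localization sequence, $\Gamma$ is a combination of integral surfaces that do not dominate $S$. Such a surface is either $\{\mathrm{pt}\}\times S'$ or the birational image of a divisor on $D\times S'$, where $D$ is the normalization of a curve in $S$. Since $H^1(S',\cO_{S'})=0$, we have $\Pic(D\times S')=\Pic(D)\oplus\Pic(S')$ (\cite[Ch.\ III, Exercise 12.6]{Har}). In either case, its class is a sum of exterior products.

\ref{item:tISO} and \ref{item:tDEC}.
The inclusion $\ft(S)\to\fh(S)$ and the projection $\fh(S)\to\ft(S)$ are inverse to each other modulo $\equiv$, so we may replace $f,g,e$ by the morphisms they induce between the torsion summands. The ideal of endomorphisms of $\ft(S)$ congruent to $0$ has square zero, and likewise for $S'$. Indeed, if $N$ and $N'$ are sums of Tate motives, then any composite $N\to\ft(S)\to N'$ is a torsion element of the free $\Lambda$-module $\Hom(N,N')$, hence vanishes. In \ref{item:tISO}, it follows that $gf$ and $fg$ are invertible, so $f$ is an isomorphism. In \ref{item:tDEC}, it follows that $3e^2-2e^3$ is an idempotent; being congruent to $e$, it is neither $0$ nor $\id$.
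\end{proof}

\section{The motive of an Enriques surface of Lieberman type}
\label{sec:motives}

\noindent
Let $S\ceq S(E,P,F,Q)$. Put $K'\ceq k(E\times F)$ and $K\ceq k(S)=(K')^G$, and let $\eta\in S(K)$ be the generic point.

\begin{lem}
\label{lem:16}
We have $16\cdot\id_{\fh(S)}\equiv0$.
\end{lem}

\begin{proof}
For $a\in E(K')$ and $b\in F(K')$, let $\langle a,b\rangle$ be the image of the point $(a,b)$ under
\[
\CH_0((E\times F)_{K'})\xleftarrow{\ \sim\ }\CH_0(Y_{K'})\longrightarrow\CH_0(S_{K'}).
\]
This symbol is $G$-invariant and respects linear equivalence in each variable. We have $2[a+P]\sim2[a]$ and $2[-b+Q]\sim2[-b]$, so invariance under $\sigma$ gives $2\langle a,b\rangle=2\langle a,-b\rangle$. Invariance under $\iota$ gives $\langle a,O\rangle=\langle-a,O\rangle$. Using $[c]+[-c]\sim2[O]$ on each curve, we get
\[
4\langle a,b\rangle
=2\langle a,b\rangle+2\langle a,-b\rangle
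=4\langle a,O\rangle
=2\langle a,O\rangle+2\langle-a,O\rangle
=4\langle O,O\rangle.
\]
When $(a,b)$ is the generic point, this reads $4[\eta]=4[o]$ in $\CH_0(S_{K'})$ for some $o\in S(k)$. Pushing forward along the degree-$4$ map $S_{K'}\to S_K$ gives $16[\eta]=16[o]$ in $\CH_0(S_K)$. By Lemma~\ref{lem:tate}\ref{item:tGEN}, $16[\Delta_S]\equiv16[S\times\{o\}]\equiv0$.
\end{proof}

\begin{thing}
Let $S'\ceq S(E',P',F,Q)$, with the same pair $(F,Q)$. A homomorphism $\phi\colon E\to E'$ with $\phi(P)=P'$ is nonzero, hence an isogeny. The map $\phi\times\id_F$ is $G$-equivariant, so it induces a dominant rational map $f_\phi\colon S\dashrightarrow S'$ of degree $\deg(\phi)$. The closure of its graph is a morphism $\Gamma_\phi\colon\fh(S')\to\fh(S)$, whose generic fiber is the point $z_\phi\ceq f_\phi(\eta)\in S'(K)$.

If $\psi\colon E'\to E''$ sends $P'$ to a point $P''$ of order $2$, then $f_\psi$ is defined at $z_\phi$ because $f_\phi$ is dominant. So the generic fiber of $\Gamma_\phi\circ\Gamma_\psi$ is $f_\psi(z_\phi)=z_{\psi\phi}$, and Lemma~\ref{lem:tate}\ref{item:tGEN} gives
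\begin{equation}
\label{eq:compose}
\Gamma_\phi\circ\Gamma_\psi\equiv\Gamma_{\psi\phi}.
\end{equation}
\end{thing}

\begin{prop}
\label{prop:32}
If $\phi,\chi\in\Hom(E,E')$ and $\phi(P)=P'$, then $\Gamma_{\phi+32\chi}\equiv\Gamma_\phi$.
\end{prop}

\begin{proof}
The action of $G$ on the factor $F$ is free on $F^\circ\ceq F\smallsetminus F[4]$. Hence the open subset $(E'\times F^\circ)/G$ of $S'$ is fibered over $F^\circ/G$, and the pullback of this fibration to $F^\circ$ is $E'\times F^\circ$. Let $(a,b)\in(E\times F)(K')$ be the generic point. Then $b$ lies over a $K$-point of $F^\circ/G$; let $B\subseteq S'_K$ be the fiber over that point. We have $B_{K'}\cong E'_{K'}$, so $B$ is a smooth projective curve of genus one.

For every $\psi\in\Hom(E,E')$ with $\psi(P)=P'$, the $K$-point $z_\psi$ lies on $B$ and corresponds to $\psi(a)\in E'(K')$. Therefore the divisor
\[
[z_{\phi+32\chi}]-[z_\phi]-16\big([z_{\phi+2\chi}]-[z_\phi]\big)
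\]
on $B$ has degree $0$ and sums to $O$ in $E'(K')$. By Abel's theorem, it is principal on $B_{K'}$. The map $\Pic(B)\to\Pic(B_{K'})$ is injective by Hilbert's Theorem 90, so the divisor is principal on $B$ and vanishes in $\CH_0(S'_K)$. Lemmas~\ref{lem:tate}\ref{item:tGEN} and \ref{lem:16} now give
\[
\Gamma_{\phi+32\chi}-\Gamma_\phi\equiv16(\Gamma_{\phi+2\chi}-\Gamma_\phi)\equiv0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
\ref{item:iso}.
By the symmetry noted in \eqref{thing:lieberman}, we can change one curve at a time, so assume that $(F',Q')=(F,Q)$. Let $\phi\colon E\to E'$ be the given isogeny, of odd degree $n$. Choose $m$ with $mn\in1+32\Z$, and put $\psi\ceq m\hat\phi$. Both $\psi\phi$ and $\phi\psi$ are multiplication by $mn$; in particular, $\psi(P')=P$. By \eqref{eq:compose} and Proposition~\ref{prop:32}, $\Gamma_\phi$ and $\Gamma_\psi$ are inverse to each other modulo $\equiv$, and Lemma~\ref{lem:tate}\ref{item:tISO} applies.

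\ref{item:dec}.
Since $2$ splits in $L$, we have $\End(E)/32\cong\Z/32\times\Z/32$ as rings. Let $\phi\in\End(E)$ lift $(1,0)$. Neither $\phi$ nor $1-\phi$ is divisible by $2$, so neither kills $E[2]$. Thus $\phi$ acts on $E[2]$ as a projector of rank one. It follows that $\deg(\phi)$ is even and that $\phi$ fixes a point $P$ of order $2$. For this $P$ and any $(F,Q)$, we have $\Gamma_\phi^2\equiv\Gamma_\phi$ by \eqref{eq:compose} and Proposition~\ref{prop:32}.

Resolve $f_\phi$ by a sequence of blowups $\pi\colon\tilde S\to S$ and a morphism $f\colon\tilde S\to S$, and let $\alpha\in H^1(S,\mu_2)$ be the class of the K3 cover. Since $f_\phi$ lifts to a $\sigma$-equivariant rational self-map of $X$, the classes $f^*\alpha$ and $\pi^*\alpha$ agree generically, hence are equal. By the projection formula, $\Gamma_\phi$ and its transpose send $\alpha$ to
\[
\pi_*f^*\alpha=\alpha
\quad\text{and}\quad
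f_*\pi^*\alpha=\deg(\phi)\cdot\alpha=0,
\]
respectively. By \eqref{thing:congruence}, the first equality shows that $\Gamma_\phi\not\equiv0$, and the second that $\Gamma_\phi\not\equiv\id$. So Lemma~\ref{lem:tate}\ref{item:tDEC} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By symmetry, we may assume that $(\lambda,\mu,\nu)$ is suitable, where $\nu\ceq\lambda'^*$. Put $S\ceq S_{\lambda,\mu}$ and $S'\ceq S_{\lambda',\mu'}$, and let $\alpha$ and $\alpha'$ be the classes of their K3 covers. Lemma~\ref{lem:cover}\ref{item:half} provides $j\colon E_\nu\to S'$ with $j^*\alpha'=\delta_\nu$. Suppose that $\ft(S)\cong\ft(S')$, and consider the composite
\[
\fh(S)\to\ft(S)\xrightarrow{\ \sim\ }\ft(S')\to\fh(S')\xrightarrow{\ j^*\ }\fh(E_\nu).
\]
The first three arrows are isomorphisms on $H^1(-,\mu_2)$, so together they take $\alpha$ to $\alpha'$. The composite is therefore an element of $\CH^2(S\times E_\nu)_\Lambda$ taking $\alpha$ to $\delta_\nu$. Multiplying it by a power of the odd number $p$ gives an integral correspondence with the same property, contrary to Proposition~\ref{prop:no-corr}.
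\end{proof}

\end{document}
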